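\documentclass[letterpaper,10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pch}{P_{\mathrm{ch}}}
\newcommand{\Psc}{P_{\mathrm{sc}}}
\newcommand{\idx}{\llbracket 1,n\rrbracket}

\title{Strong Coordination with Polar Codes\\ from One Divergence Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bloch, Luzzi, and Kliewer that nested polar codes achieve strong coordination of symmetric actions in a two-node network. The proof rests on one identity. Over a symmetric channel, the divergence between transmitting a random codeword and recovering one by successive-cancellation sampling equals the total capacity of the frozen bit channels, whatever values the frozen bits take. Two applications of this identity prove the theorem for the original code, with a slightly better error bound and under weaker assumptions.
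\end{abstract}

\section{Introduction}
\label{sec:intro}

Two nodes are strongly coordinated when the joint distribution of their action sequences is close, in variational distance, to a prescribed i.i.d.\ distribution~\cite{CPC}. Cuff~\cite{Cuff} determined how much communication and common randomness this requires. Bloch, Luzzi, and Kliewer~\cite{BLK} then showed that, for symmetric actions, part of Cuff's region is achieved by explicit nested polar codes~\cite{Arikan} of complexity $O(n\log n)$.

The proof in~\cite{BLK} consists of three separate arguments. Channel resolvability is derived from the wiretap analysis of Mahdavifar and Vardy~\cite{MV}. The encoder is analyzed on average over the frozen bits, by a telescoping expansion due to Korada and Urbanke~\cite{KU}. An induction on likelihood ratios, also adapted from~\cite{KU}, then removes the average. Chou, Bloch, and Kliewer~\cite{CBK} later replaced the telescoping expansion by the chain rule for divergence; theirs is the simplest analysis we know of, and the same method has been used for noisy links~\cite{OKV}. It needs no symmetry and reaches the whole region for prime alphabets. However, it requires the frozen bits to be random, so they are reused over many blocks and the dependence between blocks must be controlled.

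In this paper, a single identity (Lemma~\ref{lm:identity}) replaces all three arguments of~\cite{BLK}. Its two ingredients are known: the chain-rule computation, as in~\cite[Lemma~1]{CBK}, and Ar{\i}kan's change of variables for symmetric channels~\cite[Section~VI]{Arikan}. Our observation is that the change of variables can be applied to each term of the log-likelihood ratio. The computation then becomes exact for \emph{every} distribution of the frozen bits, including a point mass. Resolvability is the same identity for an imaginary encoder that sees the actions of both nodes.

Section~\ref{sec:prelim} fixes notation and states the polarization theorem, which we use only to count indices. Section~\ref{sec:resolv} proves the identity, and Section~\ref{sec:coord} deduces the coordination theorem. Section~\ref{sec:disc} compares the proof with earlier ones.

\section{Notation and Preliminaries}
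\label{sec:prelim}

Alphabets are finite and logarithms are to base $2$. We write $\bu_1^i=(u_1,\dots,u_i)$ and $\bu_F=(u_i)_{i\in F}$. The divergence is denoted by $\D$, and $\V(p,q)\triangleq\sum|p-q|$. Pinsker's inequality reads $\V\le\sqrt{2\ln 2\cdot\D}$.

A channel $W$ from $\{0,1\}$ to $\mathcal Z$ is \emph{symmetric} if some involution $\pi$ of $\mathcal Z$ satisfies
\begin{equation}
\label{eq:sym}
W(\pi(z)|v\oplus1)=W(z|v)\quad\text{for all } v,z.
\end{equation}
A uniform input then achieves the capacity $C(W)$. We let $q_Z$ be the resulting output distribution, and $q_{Z^n}$ its $n$-fold product.

Let $n=2^m$ and $G_n\triangleq\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)^{\otimes m}$. To $W$ we associate the distribution
\[
Q(\bu,\bz)\triangleq 2^{-n}W^n(\bz|\bu G_n)
\]
of a pair $(U^n,Z^n)$, and the posterior probabilities
\[
Q_i(\bu,\bz)\triangleq Q(u_i|\bu_1^{i-1},\bz).
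\]
Posteriors given an event of probability zero may be chosen arbitrarily. Since $G_n$ is invertible, $Z^n$ has distribution $q_{Z^n}$, and therefore
\begin{equation}
\label{eq:chain}
Q(\bu,\bz)=q_{Z^n}(\bz)\prod_{i=1}^nQ_i(\bu,\bz).
\end{equation}
The successive-cancellation (SC) recursion evaluates $Q_1,\dots,Q_n$ in turn with $O(n\log n)$ operations in total~\cite{Arikan}. The capacity of the $i$-th bit channel is
\begin{equation}
\label{eq:ci}
c_i(W)\triangleq\I(U_i;Z^nU_1^{i-1})=\E_Q\bigl[\log 2Q_i(U^n,Z^n)\bigr].
\end{equation}
Fix $0<\beta<\frac12$ and let $\delta_n\triangleq2^{-n^\beta}$.

\begin{theorem}[{Polarization~\cite{Arikan,AT}, \cite[Proposition~20]{MV}}]
\label{th:polar}
If $W$ is symmetric, then
\[
\lim_{n\to\infty}\tfrac1n\bigl|\{i\in\idx:c_i(W)\ge\delta_n\}\bigr|=C(W).
\]
\end{theorem}

Both~\cite{BLK} and~\cite{CBK} take a result of this kind as given. The Appendix recalls a proof for completeness.

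\section{Channel Resolvability with Polar Codes}
\label{sec:resolv}

\subsection{A divergence identity}

Let $F\subset\idx$ and let $\mu$ be any distribution on $\{0,1\}^F$. We compare two ways of generating $(\bu,\bz)$, both of which start by drawing $\bu_F$ from $\mu$.

In the first, the remaining bits are uniform and $\bu G_n$ is sent over the channel:
\[
\Pch(\bu,\bz)\triangleq\mu(\bu_F)\,2^{|F|-n}\,W^n(\bz|\bu G_n).
\]
In the second, $\bz$ is drawn from $q_{Z^n}$ independently of $\bu_F$, and the remaining bits are sampled in increasing order from their posteriors:
\[
\Psc(\bu,\bz)\triangleq\mu(\bu_F)\,q_{Z^n}(\bz)\prod_{i\notin F}Q_i(\bu,\bz).
\]

\begin{lemma}
\label{lm:identity}
If $W$ is symmetric, then for every $F$ and every $\mu$,
\[
\D(\Pch\Vert\Psc)=\sum_{i\in F}c_i(W).
\]
\end{lemma}

\begin{proof}
We have $\Pch=\mu\,2^{|F|}Q$. By~\eqref{eq:chain}, the ratio $\Pch/\Psc$ equals $\prod_{i\in F}2Q_i$ on the support of $\Pch$. Hence
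\[
\D(\Pch\Vert\Psc)=\sum_{i\in F}\sum_{\bu}\Pch(\bu)\,\varphi_i(\bu),
\]
where, omitting terms of zero probability,
\[
\varphi_i(\bu)\triangleq\sum_{\bz}W^n(\bz|\bu G_n)\log 2Q_i(\bu,\bz).
\]
By~\eqref{eq:ci}, the average of $\varphi_i$ over a uniform $\bu$ is $c_i(W)$. It therefore suffices to show that $\varphi_i$ is constant.

Fix $\bu$, and let $\sigma$ be the bijection of $\mathcal Z^n$ that applies $\pi$ in the positions where $\bu G_n$ equals $1$. By~\eqref{eq:sym} and linearity,
\[
Q(\bu\oplus\bw,\sigma\bz)=Q(\bw,\bz)\quad\text{for all }\bw,\bz.
\]
Summing over the $\bw$ with $\bw_1^k=\bo_1^k$ gives
\[
Q(\bu_1^k,\sigma\bz)=Q(\bo_1^k,\bz),\qquad 0\le k\le n.
\]
The case $k=n$ says that $W^n(\sigma\bz|\bu G_n)=W^n(\bz|\bo)$. When this number is positive, dividing the case $k=i$ by the case $k=i-1$ gives $Q_i(\bu,\sigma\bz)=Q_i(\bo,\bz)$. Substituting $\sigma\bz$ for $\bz$ in the sum defining $\varphi_i(\bu)$ thus yields $\varphi_i(\bu)=\varphi_i(\bo)$.
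\end{proof}

\subsection{Channel resolvability}

A resolvability code~\cite{HV} is one for which a uniformly chosen codeword produces nearly i.i.d.\ channel outputs. The identity shows at once that polar codes have this property, as first proved in~\cite[Proposition~1]{BLK}.

\begin{proposition}
\label{prop:resolv}
Let $W$ be symmetric. Fix the bits in $F$ to any values, choose the other bits uniformly, and send $\bu G_n$ over $W^n$. The output distribution $p_{Z^n}$ satisfies
\[
\D(p_{Z^n}\Vert q_{Z^n})\le\sum_{i\in F}c_i(W).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lm:identity} with $\mu$ a point mass. The $\bz$-marginals of $\Pch$ and $\Psc$ are $p_{Z^n}$ and $q_{Z^n}$, and taking marginals cannot increase divergence.
\end{proof}

\section{Strong Coordination with Polar Codes}
\label{sec:coord}

\subsection{The two-node network}

Fix a target distribution $q_{XY}$. Node $X$ observes $\bx\sim q_{X^n}$ and sends at most $nR$ bits to node $Y$, which outputs $\by$. The nodes share at most $nR_0$ uniform bits independent of $\bx$, and each may use private randomness. The coordination $q_{XY}$ is \emph{achievable with rates $(R,R_0)$} if, along a sequence of such codes, the induced distribution $\tilde p_{X^nY^n}$ satisfies $\V(\tilde p_{X^nY^n},q_{X^nY^n})\to0$.

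We assume that there is a uniform bit $V$ such that
\begin{itemize}
\item[\textbf{A1:}] $X\to V\to Y$ is a Markov chain, with $(X,Y)\sim q_{XY}$;
\item[\textbf{A2:}] the channels $W_{X|V}$ and $W_{Y|V}$ are symmetric.
\end{itemize}
The channel $W_{XY|V}=W_{X|V}W_{Y|V}$ is then symmetric as well, under the pair of involutions. The setting of~\cite{BLK} is the special case in which $W_{X|V}$ is a binary symmetric channel.\footnote{There too $V$ is taken to be uniform. This follows from the uniformity of $X$ unless the crossover probability is $\frac12$, in which case $X$ and $Y$ are independent and no code is needed.}

\subsection{Coding scheme}

We use the code of~\cite{BLK}. Let
\begin{align*}
F_1&\triangleq\{i:c_i(W_{XY|V})<\delta_n\},\\
F_3&\triangleq\{i:c_i(W_{X|V})\ge\delta_n\},\\
F_2&\triangleq\idx\setminus(F_1\cup F_3).
\end{align*}
Observing $Y^n$ in addition to $X^n$ can only increase the mutual information in~\eqref{eq:ci}. Hence $F_1$ and $F_3$ are disjoint, and the three sets partition $\idx$. Fix any frozen vector $\ba\in\{0,1\}^{F_1}$; the choice in~\cite{BLK} is $\ba=\bo$.

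\smallskip\noindent\textbf{Node $X$.} It sets $\bu_{F_1}=\ba$ and fills $\bu_{F_2}$ with common random bits. For each $i\in F_3$ in increasing order, it draws $u_i$ with probability $Q_i(\bu,\bx)$, computed for the channel $W_{X|V}$. It sends $\bu_{F_3}$. If there are fewer than $|F_2|$ common bits, it draws the missing ones uniformly itself and sends them too, which does not change the distribution of $(\bu,\bx)$.

\smallskip\noindent\textbf{Node $Y$.} It now knows $\bu$, and draws $\by$ from $W^n_{Y|V}(\cdot|\bu G_n)$.

\smallskip
Each node performs $O(n\log n)$ operations, where, as in~\cite{BLK}, drawing one random symbol has unit cost. The following statement contains the main result of~\cite{BLK}, namely its Proposition~2.

\begin{proposition}
\label{prop:main}
Assume \textbf{A1} and \textbf{A2}. The scheme achieves the coordination $q_{XY}$ with any rates $R,R_0\ge0$ such that
\[
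R>C(W_{X|V})\quad\text{and}\quad R+R_0>C(W_{XY|V}).
\]
Moreover, for every $n=2^m$ and every frozen vector $\ba$,
\begin{equation}
\label{eq:main}
\V(\tilde p_{X^nY^n},q_{X^nY^n})\le2\sqrt{2\ln2\cdot n\,2^{-n^\beta}}.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:main}}

Let $\tilde p(\bu,\bx,\by)$ be the distribution induced by the scheme. Following~\cite{Cuff,BLK}, we compare it with the distribution $\hat p(\bu,\bx,\by)$ obtained by setting $\bu_{F_1}=\ba$, choosing all other bits uniformly, and sending $\bu G_n$ over $W^n_{XY|V}$.

Apply Lemma~\ref{lm:identity} to $W_{X|V}$, with $F=F_1\cup F_2$ and
\[
\mu(\bu_F)=\mathds{1}\{\bu_{F_1}=\ba\}\,2^{-|F_2|}.
\]
Then $\Pch$ and $\Psc$ are the $(\bu,\bx)$-marginals of $\hat p$ and $\tilde p$. Under both $\hat p$ and $\tilde p$, the conditional distribution of $\by$ given $(\bu,\bx)$ is $W^n_{Y|V}(\by|\bu G_n)$. Therefore
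\begin{equation}
\label{eq:first}
\D(\hat p\Vert\tilde p)=\sum_{i\notin F_3}c_i(W_{X|V})\le n\delta_n.
\end{equation}
Proposition~\ref{prop:resolv}, applied to $W_{XY|V}$ with $F=F_1$, gives
\begin{equation}
\label{eq:second}
\D(\hat p_{X^nY^n}\Vert q_{X^nY^n})\le\sum_{i\in F_1}c_i(W_{XY|V})\le n\delta_n.
\end{equation}
By Pinsker's inequality, $\tilde p_{X^nY^n}$ and $q_{X^nY^n}$ are both within variational distance $\sqrt{2\ln2\cdot n\delta_n}$ of $\hat p_{X^nY^n}$. The triangle inequality gives~\eqref{eq:main}, whose right-hand side tends to zero.

It remains to count bits. The message has length
\[
\max\bigl(|F_3|,\;|F_2|+|F_3|-\lfloor nR_0\rfloor\bigr).
\]
By Theorem~\ref{th:polar},
\[
\frac{|F_3|}{n}\to C(W_{X|V}),\qquad\frac{|F_2|+|F_3|}{n}\to C(W_{XY|V}).
\]
The two rate conditions thus make the length at most $nR$ for all large $n$.\hfill$\square$

\section{Discussion}
\label{sec:disc}

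Equation~\eqref{eq:first} does the work of Lemmas~4 and~5 of~\cite{BLK}, which are the averaged estimate and the removal of the average. Equation~\eqref{eq:second} does the work of its Proposition~1 and Lemma~3, without the composite channel of~\cite{MV}. The degradation lemma for bit channels is not needed either. Because Pinsker's inequality is applied to whole blocks rather than to each index, the error bound improves from $O(n\sqrt{\delta_n})$ to $O(\sqrt{n\delta_n})$.

For uniform $\mu$ we have $\Pch=Q$, and Lemma~\ref{lm:identity} reduces to the familiar computation used in~\cite{CBK}. To reach a code with prescribed frozen bits from that special case, one would still have to bound the dependence between the frozen bits and the actions, and then show that the error is the same for all frozen vectors. Allowing an arbitrary $\mu$ removes both steps. It also removes the need for the block-Markov encoding of~\cite{CBK} in the present setting.

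The argument uses symmetry in an essential way. It covers actions at node $X$ that are neither binary nor uniform, such as the output of an erasure channel, but it does not replace~\cite{CBK} when \textbf{A2} fails.

\section*{Appendix: Proof of Theorem~\ref{th:polar}}

Nothing in this appendix is new. We follow Ar{\i}kan's martingale argument~\cite{Arikan}, and obtain the speed of convergence as Tal does~\cite{Tal}. Channel functionals like the one used here are studied in~\cite{GR}.

For any binary-input channel $W$ with uniform input $V$ and output $Z$, put
\[
\Delta\triangleq\E[(-1)^V|Z],\quad\chi(W)\triangleq\E[\Delta^2],\quad I(W)\triangleq\I(V;Z).
\]
Expanding the binary entropy function gives $I(W)=\sum_{k\ge1}a_k\E[\Delta^{2k}]$, where the coefficients $a_k=1/(2k(2k-1)\ln2)$ sum to $1$. Jensen's inequality and $|\Delta|\le1$ then give
\begin{equation}
\label{eq:compare}
\sum_{k\ge1}a_k\,\chi(W)^k\le I(W)\le\chi(W).
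\end{equation}

Take two independent copies $(V_1,Z_1)$ and $(V_2,Z_2)$. Let $W^-$ be the channel from $V_1\oplus V_2$ to $(Z_1,Z_2)$, and let $W^+$ be the channel from $V_2$ to $(Z_1,Z_2,V_1\oplus V_2)$. The chain rule gives $I(W^-)+I(W^+)=2I(W)$. By Bayes' rule, $\Delta^-=\Delta_1\Delta_2$. Also, given $(Z_1,Z_2)$, we have $\Delta^+=(\Delta_2\pm\Delta_1)/(1\pm\Delta_1\Delta_2)$ with probability $(1\pm\Delta_1\Delta_2)/2$. If $|\Delta_1\Delta_2|<1$, it follows that
\begin{align*}
\E[1-(\Delta^+)^2|Z_1,Z_2]&=\frac{(1-\Delta_1^2)(1-\Delta_2^2)}{1-\Delta_1^2\Delta_2^2}\\
&\ge(1-\Delta_1^2)(1-\Delta_2^2),
\end{align*}
and the inequality is trivial otherwise. Hence
\begin{equation}
\label{eq:rec}
\chi(W^-)=\chi(W)^2,\qquad\chi(W^+)\le2\chi(W)-\chi(W)^2.
\end{equation}

Let $W_0=W$ and $W_{m+1}=W_m^\pm$, with independent fair signs. Write $I_m=I(W_m)$ and $\chi_m=\chi(W_m)$. Since
\[
(\bu',\bu'')G_n=\bigl((\bu'\oplus\bu'')G_{n/2},\,\bu''G_{n/2}\bigr),
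\]
the list of the $c_i(W)$ at length $n$ consists of the lists for $W^-$ and $W^+$ at length $n/2$. Thus $I_m$ is distributed as $c_i(W)$ for a uniform index $i\in\idx$, where $n=2^m$.

By~\eqref{eq:rec}, $\chi_m$ is a bounded supermartingale, so it converges almost surely. It is squared infinitely often, so its limit $\chi_\infty$ is $0$ or $1$. By~\eqref{eq:compare}, the bounded martingale $I_m$ has the same limit. Hence $\Pr(\chi_\infty=1)=I(W)=C(W)$.

On the event $\chi_\infty=0$, let $\ell_m=-\log\chi_m$, which tends to $+\infty$. By~\eqref{eq:rec}, a minus sign doubles $\ell_m$ and a plus sign lowers it by at most $1$. So, for any $\epsilon\in(0,1)$ and all large $m$, a plus sign gives $\ell_{m+1}\ge(1-\epsilon)\ell_m$. By the strong law of large numbers, almost surely on this event,
\[
\liminf_{m\to\infty}\frac{\log\ell_m}{m}\ge\frac{1+\log(1-\epsilon)}{2},
\]
which exceeds $\beta$ when $\epsilon$ is small. Thus $I_m\le\chi_m<\delta_{2^m}$ for all large $m$. Consequently $\mathds{1}\{I_m\ge\delta_{2^m}\}\to\chi_\infty$ almost surely, and taking expectations proves the theorem.\hfill$\square$

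\end{document}
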